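\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\IH}{\mathcal{IH}}
\newcommand{\IC}{\mathcal{I}\overline{\mathcal{C}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Finite covers of homology cylinders of higher-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitayama proved, by means of Reidemeister torsion over skew fields, that the monoids of irreducible homology cylinders of order $m$ acting trivially on a solvable quotient of the surface group are not finitely generated.
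We give an elementary proof, which applies to closed surfaces as well.
The only invariant is a positive integer, the order of the first relative homology group of a finite cover.
The same integer yields Kitayama's other two main theorems, and shows that the corresponding homology cobordism groups are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma = \Sigma_{g,n}$ is a compact connected oriented surface with genus $g$ and $n \geq 0$ boundary circles, and $\pi$ is its fundamental group.
We index derived series by $G^{(0)} = G$ and $G^{(k+1)} = [G^{(k)}, G^{(k)}]$, and put $\Gamma_m := \pi / \pi^{(m+1)}$.

The monoid $\C_{g,n}$ of homology cylinders over $\Sigma$ goes back to Goussarov~\cite{G} and Habiro~\cite{H}, and its homology cobordism group $\HH_{g,n}$ to Garoufalidis and Levine~\cite{GL, Le2}.
Both contain the mapping class group, but they do not share its finiteness properties.
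Goda and Sakasai~\cite{GS} used sutured Floer homology to prove that the irreducible homology cylinders over $\Sigma_{g,1}$, $g \geq 1$, form a monoid which is not finitely generated.
Cha, Friedl and Kim~\cite{CFK} used abelian torsion to map $\HH_{g,n}$ onto $(\Z/2)^\infty$ whenever $\pi \neq 1$.

Kitayama~\cite{K} considered homology cylinders \textit{of order $m$}, whose two markings identify $\Gamma_m$ with the corresponding quotient of the fundamental group of the cylinder.
Let $\IC_{g,n}^{(m)}$ be the monoid of those which are irreducible and act trivially on $\Gamma_m$.
Kitayama showed that for $n > 0$ and $(g,n) \neq (0,1), (0,2)$ this monoid is not finitely generated, and that its group completion $\U(\IC_{g,n}^{(m)})$ has an abelian quotient of infinite rank \cite[Theorems 1.3 and 5.4]{K}.
That proof, the only one known to us, embeds $\Z[\Gamma_m]$ in a skew field and takes Reidemeister torsion by means of the Dieudonn\'e determinant.
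It then detects the torsion using a bi-ordering of $\Gamma_{m-1}$ and unique factorization in $\Z[\pi^{(m)}/\pi^{(m+1)}]$.

We replace these steps by counting the elements of one finite abelian group.
Our only hypothesis is $\pi^{(m)} \neq 1$.
It holds for every $m \geq 0$ if $(g,n) \neq (0,0), (0,1), (0,2), (1,0)$, and it holds for $m = 0$ if $(g,n) = (0,2)$ or $(1,0)$.

\begin{thm}[Theorem \ref{thm_C}] \label{thm_I1}
Suppose that $\pi^{(m)} \neq 1$.
There is an epimorphism $\U(\IC_{g,n}^{(m)}) \to \Z^\infty$ which is trivial on $\IC_{g,n}^{(m+1)}$.
In particular, $\IC_{g,n}^{(m)}$ is not finitely generated and differs from $\IC_{g,n}^{(m+1)}$.
\end{thm}

This contains \cite[Theorems 1.1, 1.3 and 5.4]{K}.
It also removes the assumption $n > 0$, and gives the conclusion of \cite[Remark 5.5]{K} without the hypothesis on Whitehead groups made there.

The idea is as follows.
The group $\pi^{(m)}$ is already visible in a finite $3$-group quotient of $\pi$.
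The associated cover $\wt{M}$ of a homology cylinder $M$ is a homology product modulo $3$, so that
\[ h_m(M) := |H_1(\wt{M}, \wt{\Sigma}_+)| \]
is finite, and it is multiplicative under stacking.
Tying a knot $K$ into $\Sigma \times [0,1]$ along a suitable curve in $\pi^{(m)}$ makes $h_m$ a fixed power of the order of the first homology of the triple branched cover of $K$.
Twist knots then produce infinitely many primes.

A short duality argument extracts homology cobordism invariants from $h_m$.
Let $\HH_{g,n}^{(m)}$ be the homology cobordism group of order $m$, and $\IH_{g,n}^{(m)}$ the subgroup acting trivially on $\Gamma_m$.

\begin{thm}[Theorem \ref{thm_H}] \label{thm_I2}
Suppose that $\pi^{(m)} \neq 1$.
There is a homomorphism $\HH_{g,n} \to (\Z/2)^\infty$ which is surjective on the image of $\IH_{g,n}^{(m)}$ and trivial on the image of $\HH_{g,n}^{(m+1)}$.
\end{thm}

The case $m = 0$ gives the remaining main result \cite[Theorem 1.2]{K}; see Corollary~\ref{cor_H}.
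The general case shows that $\IH_{g,n}^{(m)}$ is not finitely generated, a question left open at the end of \cite{K}.

Several ingredients are borrowed.
Mapping to the multiplicative monoid of positive integers and separating primes is the strategy of \cite{GS}, where the integer is the rank of a Floer group.
The examples are those of \cite[Section 4]{CFK} and \cite[Section 4]{K}, and $h_m$ is a finite counterpart of the order of $H_1(M, \Sigma_+; \Z[H_1(\Sigma)])$ studied in \cite{CFK}.
The good behavior of $p$-group covers under homology equivalences (Lemma~\ref{lem_F}) is well known; see Levine~\cite{Le1}, Cha~\cite{Ch}, and Cha and Friedl~\cite{CF}.
Song~\cite{So} applied such covers and knot tying to homology cylinders, obtaining Witt-valued homomorphisms on the subgroup of $\HH_{g,n}$ where all extended Milnor invariants vanish.
Our contribution is the observation that the order of the homology of a single such cover suffices for the theorems above.

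Section~\ref{sec_2} fixes notation and states the three classical results that we quote.
The homomorphism $h_m$ is defined in Section~\ref{sec_3} and evaluated in Section~\ref{sec_4}, which completes the proof of Theorem~\ref{thm_I1}.
Section~\ref{sec_5} treats Theorem~\ref{thm_I2}.
Homology has integer coefficients when none are displayed.

\section{Definitions} \label{sec_2}

\subsection{Homology cylinders of higher-order}

A \textit{homology cylinder} over $\Sigma$ is a compact oriented $3$-manifold $M$ with two embeddings $i_\pm \colon \Sigma \to \partial M$, called markings, each inducing an isomorphism $H_*(\Sigma) \to H_*(M)$.
One requires that $i_+$ preserve and $i_-$ reverse orientation, that they agree on $\partial \Sigma$, and that their images $\Sigma_\pm$ cover $\partial M$ and meet exactly in $i_\pm(\partial \Sigma)$.
The product $M \cdot N$ of $(M, i_\pm)$ and $(N, j_\pm)$ is formed by identifying $i_-(x)$ with $j_+(x)$, and is marked by $i_+$ and $j_-$.
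Up to orientation and marking preserving homeomorphism, homology cylinders form a monoid $\C_{g,n}$.
Its unit $V$ is $\Sigma \times [0,1]$, with the vertical intervals over $\partial \Sigma$ collapsed.

\begin{defn}[\cite{K}]
A homology cylinder $M$ has \textit{order $m$} if both maps
\[ (i_\pm)_* \colon \Gamma_m \to \pi_1 M / (\pi_1 M)^{(m+1)} \]
are isomorphisms.
It then \textit{acts trivially on $\Gamma_m$} if the automorphism $(i_+)_*^{-1} \circ (i_-)_*$ is inner.
We write $\C_{g,n}^{(m)}$ for the submonoid of cylinders of order $m$, and $\IC_{g,n}^{(m)}$ for the submonoid of those which are moreover irreducible and act trivially on $\Gamma_m$.
\end{defn}

Thus $\C_{g,n} = \C_{g,n}^{(0)} \supset \C_{g,n}^{(1)} \supset \cdots$, and likewise $\IC_{g,n}^{(m)} \supset \IC_{g,n}^{(m+1)}$.

A \textit{homology cobordism} between $(M, i_\pm)$ and $(N, j_\pm)$ is a compact oriented smooth $4$-manifold $W$, bounded by the union of $M$ and $-N$ with $i_\pm(x)$ and $j_\pm(x)$ identified, such that $H_*(W, M) = H_*(W, N) = 0$.
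The group $\HH_{g,n}^{(m)}$ is the quotient of $\C_{g,n}^{(m)}$ by those homology cobordisms for which both inclusions induce isomorphisms on $\pi_1 / \pi_1^{(m+1)}$.
The classes acting trivially on $\Gamma_m$ form the subgroup $\IH_{g,n}^{(m)}$.
For $m = 0$ the superscript is dropped.
There are evident homomorphisms $\HH_{g,n}^{(m+1)} \to \HH_{g,n}^{(m)} \to \HH_{g,n}$.

\subsection{Classical results}

Besides basic algebraic and $3$-dimensional topology, we use the following.

\begin{itemize}
\item[(S)] (Stallings~\cite{St}.) A map of connected CW-complexes which induces an isomorphism on homology induces an isomorphism between the quotients of the fundamental groups by the $k$th terms of their lower central series, for every $k$.
\item[(I)] (Iwasawa~\cite{I}.) For every prime $p$, each nontrivial element of a free group survives in some finite $p$-group quotient.
\item[(F)] (Fox~\cite{F}; see also \cite[Chapter 9]{Li}.) Let $B_K$ be the $3$-fold cyclic branched cover of a knot $K \subset S^3$, let $\Delta_K$ be the Alexander polynomial, and let $\omega = e^{2\pi i/3}$. Then $|H_1(B_K)| = |\Delta_K(\omega)|^2$.
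\end{itemize}

\section{Homomorphisms from finite covers} \label{sec_3}

From now on we fix $m \geq 0$ with $\pi^{(m)} \neq 1$.

\subsection{The covers}

\begin{lem} \label{lem_P}
The group $\pi$ maps onto a finite $3$-group $P$ with $P^{(m)} \neq 1$ and $P^{(m+1)} = 1$.
\end{lem}

\begin{proof}
If $\pi$ is abelian, then $m = 0$ and $P = \Z/3$ will do.
Otherwise $\pi$ maps onto a free group of rank $2$, which is not solvable.
By (I), $\pi$ therefore has a finite $3$-group quotient $S$ with $S^{(m)} \neq 1$.
As $S$ is solvable, $S^{(m+1)} \neq S^{(m)}$, and we take $P = S / S^{(m+1)}$.
\end{proof}

Fix such a group $P$.
For a connected finite complex $X$, let $R(X)$ be the intersection of the kernels of all homomorphisms $\pi_1 X \to P$.
Let $\wt{X} \to X$ be the corresponding regular cover, with deck group $Q(X) := \pi_1 X / R(X)$.
There are only finitely many such homomorphisms, so $Q(X)$ embeds in a finite power of $P$.
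Hence $Q(X)$ is a finite $3$-group, and
\begin{equation} \label{eq_R}
(\pi_1 X)^{(m+1)} \subset R(X).
\end{equation}

\begin{lem} \label{lem_F}
Let $f \colon Y \to X$ be a map of connected finite complexes which induces an isomorphism on homology.

(i) The map $f_* \colon Q(Y) \to Q(X)$ is an isomorphism, so the pullback of $\wt{X}$ by $f$ is the connected cover $\wt{Y}$.

(ii) If $f$ is the inclusion of a subcomplex, then $H_*(\wt{X}, \wt{Y})$ is finite.
\end{lem}

\begin{proof}
(i) The $k$th lower central subgroup of $P$ is trivial for some $k$.
So $Q(X)$ and $Q(Y)$ can be computed from the $k$th lower central quotients of the fundamental groups, and these are identified by (S).

(ii) A $3$-group acting on a nonzero finite $\F_3$-vector space fixes a nonzero vector.
Hence the module $\F_3[Q(X)]$ has a finite filtration whose successive quotients are the trivial module $\F_3$.
Tensoring with the complex $C_*(\wt{X}, \wt{Y})$ of free $\Z[Q(X)]$-modules, we obtain a finite filtration of $C_*(\wt{X}, \wt{Y}; \F_3)$ whose successive quotients are the acyclic complex $C_*(X, Y; \F_3)$.
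Thus $H_*(\wt{X}, \wt{Y}; \F_3) = 0$, and the finitely generated group $H_*(\wt{X}, \wt{Y})$ is finite.
\end{proof}

\subsection{The invariant}

By Lemma~\ref{lem_F}, the following is a positive integer.

\begin{defn}
For $M \in \C_{g,n}$ we set $h_m(M) := |H_1(\wt{M}, \wt{\Sigma}_+)|$.
\end{defn}

The other relative groups vanish:
\begin{equation} \label{eq_V}
H_i(\wt{M}, \wt{\Sigma}_+) = 0 \quad \text{for } i \neq 1.
\end{equation}
Indeed, this group is isomorphic to $H^{3-i}(\wt{M}, \wt{\Sigma}_-)$ by duality.
For $i = 0, 3$ it vanishes because $\wt{M}$ is connected, and for $i = 2$ it is both finite and torsion-free.

\begin{prop} \label{prop_P}
For $M, N \in \C_{g,n}$ we have $h_m(M \cdot N) = h_m(M) \, h_m(N)$.
\end{prop}

\begin{proof}
Put $L = M \cdot N$, and let $\Sigma' = M \cap N$ be the middle surface.
The inclusions of $M$, $N$ and $\Sigma'$ in $L$ induce isomorphisms on homology, so Lemma~\ref{lem_F}(i) gives $\wt{L} = \wt{M} \cup_{\wt{\Sigma}'} \wt{N}$.
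By excision and \eqref{eq_V}, the sequence of the triple $(\wt{L}, \wt{M}, \wt{\Sigma}_+)$ reduces to
\[ 0 \to H_1(\wt{M}, \wt{\Sigma}_+) \to H_1(\wt{L}, \wt{\Sigma}_+) \to H_1(\wt{N}, \wt{\Sigma}') \to 0. \qedhere \]
\end{proof}

\begin{prop} \label{prop_V}
If $M$ has order $m+1$, then $h_m(M) = 1$.
\end{prop}

\begin{proof}
Put $G = \pi_1 M$ and $R = R(M)$.
By \eqref{eq_R} we have $G^{(m+2)} \subset [R, R]$.
Since $\pi_1 \Sigma_+$ maps onto $G / G^{(m+2)}$, every element of $R$ is congruent modulo $[R, R]$ to the image of a loop in $\Sigma_+$.
That image lies in $R$, so the loop lifts to $\wt{\Sigma}_+$.
Hence $H_1(\wt{\Sigma}_+) \to H_1(\wt{M}) = R/[R,R]$ is onto.
As $\wt{\Sigma}_+$ is connected, $H_1(\wt{M}, \wt{\Sigma}_+) = 0$.
\end{proof}

\section{Construction and computation} \label{sec_4}

The group $Q := Q(\Sigma)$ maps onto $P$, so $Q^{(m)}$ is a nontrivial $3$-group.
We can therefore choose $\gamma \in \pi^{(m)}$ whose image in $Q$ has order $3$.
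Put $d := |Q|/3$, an odd integer.

Let $J$ be a knot in the interior of the trivial cylinder $V$ which is freely homotopic to $\gamma$.
Let $Z$ be a closed tubular neighborhood of $J$, and $E$ the closure of $V \setminus Z$.
Let $K \subset S^3$ be a nontrivial knot with exterior $E_K$, meridian $\mu$ and preferred longitude $\lambda$.
We define
\[ M(K) := E \cup E_K, \]
where $\lambda$ is glued to a meridian of $J$ and $\mu$ to any longitude of $J$.
The markings are those of $V$.

The gluing map $\partial E_K \to Z$ sends $\mu$ to a generator of $H_1(Z)$ and $\lambda$ to $0$.
Since $Z \simeq S^1$, it extends to a map $E_K \to Z$ which induces the abelianization on $\pi_1$, and hence an isomorphism on homology.
Together with the identity of $E$, this gives a map
\[ f \colon M(K) \to V \]
which respects the markings.
By the Mayer--Vietoris sequence $f$ induces an isomorphism on homology, so $M(K)$ is a homology cylinder.

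The next statement is essentially \cite[Proposition 4.1]{K}; compare also \cite[Section 8]{Co}.
We prove it without the gropes used in \cite{K}.

\begin{prop} \label{prop_C1}
The cylinder $M(K)$ belongs to $\IC_{g,n}^{(m)}$.
\end{prop}

\begin{proof}
Put $G = \pi_1 M(K)$, and let $A$ be the normal closure of $\mu$ in $G$.
It contains the image of $\pi_1 E_K$, since a knot group is normally generated by a meridian.
By van Kampen's theorem, $f_* \colon G \to \pi$ is onto, and its kernel is normally generated by the image of $(\pi_1 E_K)^{(1)}$.
Thus $\ker f_* \subset [A, A]$.

Now $f_*(\mu)$ is conjugate to $\gamma^{\pm 1}$, so $f_*(A) \subset \pi^{(m)} = f_*(G^{(m)})$.
Therefore $A \subset G^{(m)} [A, A]$.
This says that the image of $A$ in the solvable group $G / G^{(m)}$ is perfect, and so it is trivial.
Hence $A \subset G^{(m)}$ and $\ker f_* \subset G^{(m+1)}$.
It follows that $f$ induces an isomorphism $G / G^{(m+1)} \to \Gamma_m$.
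As $f$ respects the markings, both of them induce the inverse isomorphism, up to conjugation.
So $M(K)$ has order $m$ and acts trivially on $\Gamma_m$.

The manifold $V$ is irreducible, and $J$ lies in no ball because $\gamma \neq 1$.
Hence $E$ is irreducible.
The torus $\partial Z$ is incompressible in $E$, for compressing it would give a sphere in $E$ separating $\partial Z$ from $\partial V$.
Since $K$ is nontrivial, $E_K$ is irreducible with incompressible boundary.
Thus $M(K)$ is a union of two irreducible manifolds along an incompressible torus, and is irreducible.
\end{proof}

\begin{prop} \label{prop_C2}
We have $h_m(M(K)) = |H_1(B_K)|^d$.
\end{prop}

\begin{proof}
Write $M = M(K)$.
Since $\gamma$ has order $3$ in $Q$, the preimage of $Z$ in $\wt{V}$ consists of $d$ solid tori, each covering $Z$ three times.
Let $E' \subset \wt{V}$ be the preimage of $E$, which is connected.
By Lemma~\ref{lem_F}(i), $\wt{M}$ is the pullback of $\wt{V}$ by $f$.
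So it is obtained from $E'$ by gluing in $d$ copies of the $3$-fold cyclic cover $X$ of $E_K$, in place of the solid tori.

The group $H_1(\partial X)$ is generated by the preimage $\tilde{\mu}$ of $\mu$ and a lift $\tilde{\lambda}$ of $\lambda$.
The curve $\tilde{\lambda}$ bounds a lift of a Seifert surface in $X$.
Consequently
\[ H_1(X, \partial X) \cong H_1(X) / \langle \tilde{\mu} \rangle \cong H_1(B_K). \]

Since $H_1(\wt{\Sigma}_+) \to H_1(\wt{V})$ is onto, $H_1(E')$ is generated by the image of $H_1(\wt{\Sigma}_+)$ and the meridians of the $d$ solid tori.
These meridians are glued to copies of $\tilde{\lambda}$, so they vanish in $H_1(\wt{M})$.
Thus the connected subspaces $\wt{\Sigma}_+$ and $E'$ have the same image in $H_1(\wt{M})$.
By excision,
\[ H_1(\wt{M}, \wt{\Sigma}_+) \cong H_1(\wt{M}, E') \cong H_1(X, \partial X)^d \cong H_1(B_K)^d. \qedhere \]
\end{proof}

Let $\mathcal{P}$ be the infinite set of primes $q \equiv 2 \pmod 3$.
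For $q = 3a - 1 \in \mathcal{P}$, let $K_q$ be the twist knot with Seifert matrix $\left(\begin{smallmatrix} 1 & 1 \\ 0 & a \end{smallmatrix}\right)$, and put $M_q := M(K_q)$.
Then $\Delta_{K_q}(t) = a(t-1)^2 + t$.
Since $(\omega - 1)^2 = -3\omega$, we have $\Delta_{K_q}(\omega) = -q\omega$.
By (F) and Propositions~\ref{prop_C1} and \ref{prop_C2},
\begin{equation} \label{eq_M}
M_q \in \IC_{g,n}^{(m)} \quad \text{and} \quad h_m(M_q) = q^{2d}.
\end{equation}

\begin{thm} \label{thm_C}
The map $h_m$ induces an epimorphism from $\U(\IC_{g,n}^{(m)})$ onto a free abelian group of countably infinite rank, which is trivial on $\IC_{g,n}^{(m+1)}$.
The monoid $\IC_{g,n}^{(m)}$ is not finitely generated and differs from $\IC_{g,n}^{(m+1)}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop_P}, $h_m$ induces a homomorphism from $\U(\IC_{g,n}^{(m)})$ to the multiplicative group $\Q_{>0}$, which is free abelian on the primes.
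The image is thus free abelian, and it has infinite rank by \eqref{eq_M}.
Generators of a monoid generate its group completion, so $\IC_{g,n}^{(m)}$ is not finitely generated.
Finally, $h_m$ is trivial on $\IC_{g,n}^{(m+1)}$ by Proposition~\ref{prop_V}, whereas $h_m(M_q) \neq 1$.
\end{proof}

\section{Reduction modulo homology cobordism} \label{sec_5}

For $q \in \mathcal{P}$, let $v_q$ denote the exponent of $q$ in a positive integer.
For a pair $(X, Y)$ as in Lemma~\ref{lem_F}(ii), put
\[ e_q(X, Y) := \sum_i (-1)^{i+1} \, v_q \bigl( |H_i(\wt{X}, \wt{Y})| \bigr). \]
By the exact sequence of a triple, $e_q(X, Y') = e_q(X, Y) + e_q(Y, Y')$ whenever $(Y, Y')$ is another such pair.
By \eqref{eq_V}, $e_q(M, \Sigma_+) = v_q(h_m(M))$ for every homology cylinder $M$.

\begin{lem} \label{lem_E}
The integer $e_q(X, Y)$ is even.
\end{lem}

\begin{proof}
The $3$-group $Q(X)$ acts on the $q$-primary part $T$ of $H_i(\wt{X}, \wt{Y})$.
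If $x \in T$ is fixed, then $|Q(X)| \, x$ is the transfer of the projection of $x$ to $H_i(X, Y) = 0$, whence $x = 0$.
All other orbits have size divisible by $3$, so $|T| \equiv 1 \pmod 3$.
Since $q \equiv -1 \pmod 3$, $|T|$ is an even power of $q$.
\end{proof}

\begin{prop} \label{prop_H}
If $M$ and $N$ are homology cobordant, then $v_q(h_m(M)) \equiv v_q(h_m(N)) \pmod 4$ for all $q \in \mathcal{P}$.
\end{prop}

\begin{proof}
Let $W$ be a homology cobordism.
Computing $e_q(W, \Sigma_+)$ in two ways gives
\[ e_q(W, M) + v_q(h_m(M)) = e_q(W, N) + v_q(h_m(N)). \]
The groups involved are finite, so duality and the universal coefficient theorem give
\[ |H_i(\wt{W}, \wt{M})| = |H^{4-i}(\wt{W}, \wt{N})| = |H_{3-i}(\wt{W}, \wt{N})|. \]
Hence $e_q(W, M) = -e_q(W, N)$, and $v_q(h_m(M)) - v_q(h_m(N)) = 2 e_q(W, N)$.
This is divisible by $4$ by Lemma~\ref{lem_E}.
\end{proof}

\begin{thm} \label{thm_H}
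The formula
\[ \theta_m(M) := \bigl( \tfrac{1}{2} v_q(h_m(M)) \bmod 2 \bigr)_{q \in \mathcal{P}} \]
defines a homomorphism $\theta_m \colon \HH_{g,n} \to \bigoplus_{q \in \mathcal{P}} \Z/2$.
It is surjective on the image of $\IH_{g,n}^{(m)}$ and trivial on the image of $\HH_{g,n}^{(m+1)}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem_E} and Propositions~\ref{prop_H} and \ref{prop_P} show that $\theta_m$ is a well-defined homomorphism.
Each $M_q$ represents an element of $\IH_{g,n}^{(m)}$.
Since $d$ is odd, \eqref{eq_M} shows that $\theta_m(M_q)$ is the basis vector indexed by $q$.
The last assertion follows from Proposition~\ref{prop_V}.
\end{proof}

\begin{cor} \label{cor_H}
(i) Let $(g,n) \neq (0,0), (0,1)$ and $k > 0$.
Then neither $\HH_{g,n}^{(k)} \to \HH_{g,n}$ nor $\IH_{g,n}^{(k)} \to \IH_{g,n}$ is surjective.

(ii) If $\pi^{(m)} \neq 1$, then $\IH_{g,n}^{(m)}$ is not finitely generated.
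\end{cor}

\begin{proof}
For (i), we have $\pi \neq 1$, so Theorem~\ref{thm_H} applies with $m = 0$.
The homomorphism $\theta_0$ is nontrivial on $\IH_{g,n}$, and it is trivial on the image of $\HH_{g,n}^{(k)}$ because $\C_{g,n}^{(k)} \subset \C_{g,n}^{(1)}$.
For (ii), $\theta_m$ maps $\IH_{g,n}^{(m)}$ onto $(\Z/2)^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch}
J.~C.~Cha, \textit{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. \textbf{12} (2010), 555--610.

\bibitem{CF}
J.~C.~Cha and S.~Friedl, \textit{Twisted torsion invariants and link concordance}, Forum Math. \textbf{25} (2013), 471--504.

\bibitem{CFK}
J.~C.~Cha, S.~Friedl and T.~Kim, \textit{The cobordism group of homology cylinders}, Compos. Math. \textbf{147} (2011), 914--942.

\bibitem{Co}
T.~D.~Cochran, \textit{Noncommutative knot theory}, Algebr. Geom. Topol. \textbf{4} (2004), 347--398.

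\bibitem{F}
R.~H.~Fox, \textit{Free differential calculus. III. Subgroups}, Ann. of Math. (2) \textbf{64} (1956), 407--419.

\bibitem{GL}
S.~Garoufalidis and J.~Levine, \textit{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. \textbf{73} (2005), 173--203.

\bibitem{GS}
H.~Goda and T.~Sakasai, \textit{Abelian quotients of monoids of homology cylinders}, Geom. Dedicata \textbf{151} (2011), 387--396.

\bibitem{G}
M.~Goussarov, \textit{Finite type invariants and $n$-equivalence of $3$-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 517--522.

\bibitem{H}
K.~Habiro, \textit{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem{I}
K.~Iwasawa, \textit{Einige S\"atze \"uber freie Gruppen}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 272--274.

\bibitem{K}
T.~Kitayama, \textit{Homology cylinders of higher-order}, Algebr. Geom. Topol. \textbf{12} (2012), 1585--1605. Numbering as in arXiv:1108.5903.

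\bibitem{Le1}
J.~Levine, \textit{Link invariants via the eta invariant}, Comment. Math. Helv. \textbf{69} (1994), 82--119.

\bibitem{Le2}
J.~Levine, \textit{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. \textbf{1} (2001), 243--270.

\bibitem{Li}
W.~B.~R.~Lickorish, \textit{An introduction to knot theory}, Graduate Texts in Mathematics \textbf{175}, Springer, 1997.

\bibitem{So}
M.~Song, \textit{Invariants and structures of the homology cobordism group of homology cylinders}, Algebr. Geom. Topol. \textbf{16} (2016), 899--943.

\bibitem{St}
J.~Stallings, \textit{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\end{thebibliography}

\end{document}
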